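\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assert}{Assertion}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SF}{\operatorname{SF}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sgn}{\operatorname{sgn}}
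\newcommand{\scalar}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Spectral flow on a fixed domain]{The Sharp Uniqueness Theorem for the
Spectral Flow of Self--adjoint Fredholm Operators with a Fixed Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all path additive, homotopy invariant integer functions of
paths of self--adjoint Fredholm operators with an arbitrary fixed domain.
On a connected component they are the multiples of the spectral flow if and
only if the operators have essential spectrum on both half--axes, or their
spectrum has bounded multiplicative gaps on both half--axes. Every other
component carries infinitely many independent invariants. This is the sharp
form of the uniqueness theorem of Robbin--Salamon and Lesch.

The proof rests on a classification of the components of the space of
invertible self--adjoint operators with the given domain. It answers
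questions of Lesch and of Frauenfelder and Weber.

As a tool we prove that the invertible upper triangular operators on the
complex space $\ell^2(\N)$ form a connected group.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be an infinite--dimensional separable Hilbert space, real or complex.
The spectral flow $\SF$ of Atiyah, Patodi, and Singer \cite{APS} assigns an
integer to each path of self--adjoint Fredholm operators in $H$ with
invertible endpoints. It is additive (\emph{Concatenation}) and it does not
change under deformations which keep the endpoints invertible
(\emph{Homotopy}). We call any integer function of paths with these two
properties an \emph{invariant}. A uniqueness theorem says on which paths an
invariant has to be normalized in order to be the spectral flow.

Lesch \cite[Sec.~5]{Les} proved that a single path suffices for the graph
metric, and also on the non--trivial component for the norm and the Riesz
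metric; for bounded operators see also Ciriza, Fitzpatrick, and Pejsachowicz
\cite{CFP}. The space with the graph metric is now known to classify $K^1$
(Joachim \cite{Joa}, Prokhorova \cite{Pro}). There are versions of the
uniqueness theorem for arbitrary endpoints \cite{SW}, for Clifford
symmetries \cite{BCLR}, and for group actions \cite{IJSW}.

The remaining metric of \cite{Les} behaves differently. Fix a self--adjoint
operator $D$ with domain $W$. Let $X$ be the space of self--adjoint Fredholm
operators with domain $W$, with the metric $d_W(T,T')=\|T-T'\|_{W\to H}$, and
let $Y\subset X$ consist of the invertible ones. Here Lesch
\cite[Thm.~5.13]{Les}, extending Robbin and Salamon \cite{RS}, has to
normalize on a whole family of paths, one for each invertible operator on the
complement of a line. Let $X_*\subset X$ consist of the operators which are
neither essentially positive nor essentially negative. He points out that one
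path would do on $X_*$ if this space were path connected, and leaves this open.

Some information on the components is available when $D$ has compact
resolvent. Under a doubling condition on the eigenvalues, Kronheimer and
Mrowka \cite[Sec.~33.1]{KM} prove a Kuiper theorem for the pair $(H,W)$ and
apply it to families of self--adjoint operators. Frauenfelder and Weber
\cite{FW} consider operators with one more degree of regularity. They show
that shift invariant growth types of the positive and of the negative
eigenvalues separate infinitely many components. They ask whether the
operators with given growth types form a connected set, and whether the extra
regularity is necessary.

We solve the uniqueness problem on $X$ without any assumption on $D$. The
answer involves the following condition.

\begin{dfn}\label{def-rec}
An operator $T\in X$ is \emph{recurrent} if at least one of the following holds.
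\begin{enumerate}
\item[(a)] The essential spectrum of $T$ meets both $(0,\infty)$ and $(-\infty,0)$.
\item[(b)] There is $c>1$ such that for every $\lambda\ge1$ the spectrum of $T$
meets both $[\lambda,c\lambda]$ and $[-c\lambda,-\lambda]$.
\end{enumerate}
\end{dfn}

Our main result, Theorem \ref{main}, lists all invariants. It shows that
\emph{one normalization characterizes the spectral flow on the component of
$T$ if and only if $T$ is recurrent}, and that this happens if and only if
the component contains a loop with non--zero spectral flow. On all of $X$ an
invariant may be prescribed freely on one model path for each component of
$Y$ other than the positive definite one, and it is determined by these values.
The space $X_*$ has continuum many components as soon as $W\ne H$
(Corollary \ref{continuum}).

The paper is organized as follows:

Section \ref{sec-tri} treats a problem on nest algebras to which we are led:
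is the group of invertible upper triangular operators on $\ell^2(\N)$
connected? Pitts \cite{Pit} ruled out a proposed counterexample. Davidson and
Orr \cite{DO} and Davidson, Orr, and Pitts \cite{DOP} proved connectedness
for nests without isolated atoms of finite multiplicity, a class which
excludes this one. We know of no earlier solution for $\ell^2(\N)$, and we
prove that the group is connected (Theorem \ref{triangular}). As in
\cite{DOP} we factor an operator through a small part of the nest, and we
finish with an infinite repetition as in Kuiper \cite{Kui} and \cite{DO}. The
factorization comes from the solution of the Kadison--Singer problem by
Marcus, Spielman, and Srivastava \cite{MSS}, in the form given by Kyng, Luh,
and Song \cite{KLS}. That solution was applied to the ideals of nest algebras
by Orr \cite{Orr}.

In Section \ref{sec-comp} we determine the components of $Y$ for every $W$
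(Theorem \ref{components}). If $D$ has compact resolvent, the growth of the
positive and of the negative eigenvalues is a complete invariant. This
answers both questions of \cite{FW} (Corollaries \ref{growth} and \ref{floer}).

Section \ref{sec-unique} contains the uniqueness theorem. The Appendix
provides four auxiliary facts about operators. Our results concern components
and invariants of paths; we do not determine the homotopy groups of $X$.

\section{Invertible triangular operators}\label{sec-tri}

\subsection*{Notations}
We write $uv^*$ for the operator $x\mapsto\scalar{x}{v}u$. Let $\II$ be a
non--empty countable well--ordered set without a largest element. It is an
ordered union of intervals isomorphic to $\N=\{1,2,\dots\}$, which we call
\emph{strings}. A partition of $\II$ into finite intervals is called a
partition into \emph{cells}. We denote the standard basis of $\ell^2(\II)$ by
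$(e_j)$ and the projection onto $\ell^2(S)$, $S\subset\II$, by $P_S$.

Let $\cT$ be the Banach algebra of bounded upper triangular operators on
$\ell^2(\II)$. Diagonal entries are multiplicative on $\cT$. Hence the
invertible elements of $\cT$ with positive diagonal entries form a group
$G_+$. We say that $A\in G_+$ is \emph{supported on} $S$ if
$A-I=P_S(A-I)P_S$.

\begin{theorem}\label{triangular}
$G_+$ is path connected. Over $\C$, the group of all invertible elements of
$\cT$ is path connected.
\end{theorem}

The second statement follows from the first after multiplying by a diagonal
unitary. For the first we need three lemmas. In this section
\[
   \eps=2^{-5},\qquad q=2^{20},\qquad K_0=101 .
\]

\begin{lemma}\label{roots}
Let $A\in G_+$ be supported on $S$, let $\|A^{\pm1}\|\le K$, and let $k\in\N$.
Then $A=A_k\cdots A_1$, where $A_i\in G_+$ is supported on $S$,
$\|A_i^{\pm1}\|\le K^{1/k}$, and all rows and columns of $A_i-I$ have
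$\ell^2$--norm at most $K^{1/k}-K^{-1/k}$.
\end{lemma}

\begin{proof}
Lemma \ref{cholesky}, applied on $\ell^2(S)$, gives $R_i\in G_+$ supported on
$S$ with $R_i^*R_i=|A|^{2i/k}$. We take $R_0=I$ and $R_k=A$. Then
$R_i=U_i|A|^{i/k}$ with $U_i$ unitary, and
$A_i:=R_iR_{i-1}^{-1}=U_i|A|^{1/k}U_{i-1}^*$. Thus
$\|A_i^{\pm1}\|\le K^{1/k}$ and
$\|A_i-(A_i^*)^{-1}\|\le K^{1/k}-K^{-1/k}$. The operator $(A_i^*)^{-1}$ is
lower triangular, and $|a-1|\le|a-a^{-1}|$ for $a>0$. So each entry of $A_i-I$
is dominated in modulus by the corresponding entry of $A_i-(A_i^*)^{-1}$.
\end{proof}

\begin{lemma}\label{select}
Let $q\le p\le m$ and $\rho=p/m$. Suppose that each cell contains at most $m$
points of $S$. Let $E,N$ be operators on $\ell^2(S)$ with $\|E\|\le3$,
$\|N\|\le4$, and $\|Ee_j\|^2,\|N^*e_j\|^2\le 1/(2m)$ for all $j$. Then there is
$J\subset S$ such that
\begin{enumerate}
\item $\|\rho^{-1}EP_JN-EN\|\le\eps$,
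\item $\|EP_J\|\le5\sqrt\rho$ and $\|P_JN\|\le5\sqrt\rho$,
\item $\bigl|\,|J\cap c|-\rho|S\cap c|\,\bigr|\le\eps p$ for each cell $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(f_c)$ be an orthonormal family indexed by the cells, let $c(j)$ be the
cell of $j$, and put
\[
   u_j=Ee_j\oplus N^*e_j\oplus m^{-1/2}f_{c(j)},\qquad j\in S.
\]
Then $\|u_j\|^2\le2/m$ and $\|\sum u_ju_j^*\|\le9+16+1<32$. By Lemma
\ref{sampling} there is $J$ with
\[
  \Bigl\|\rho^{-1}\sum_{j\in J}u_ju_j^*-\sum_{j\in S}u_ju_j^*\Bigr\|
  \le\frac{32}{\sqrt p}\le\eps .
\]
Regard this as a $3\times3$ operator matrix. Its $(1,2)$--entry gives (1), and
its diagonal entries give (2) and (3).
\end{proof}

The next lemma moves an operator with small rows to a prescribed sparse set.

\begin{lemma}\label{transfer}
Let $A\in G_+$ be supported on $S$, let $\|A^{\pm1}\|\le2$, and let the rows of
$A-I$ have $\ell^2$--norm at most $\delta$. Let $m\ge q$ and
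$m\delta^2\le\eps^4$. Suppose that $S'\cap S=\emptyset$ and that each cell
contains at most $m$ points of $S$ and at least $2q$ points of $S'$.

Then there is a smooth path $A_t\in G_+$, $0\le t\le1$, supported on
$S\cup S'$, from $A$ to an operator $A'$ which is supported on $S'$ and
satisfies $\|(A')^{\pm1}\|\le K_0$. The norms $\|A_t^{\pm1}\|$ and
$\|\dot A_t\|$ are bounded by an absolute constant.
\end{lemma}

\begin{proof}
We first work on $\ell^2(S)$. Put $N=A-I$, so that $\|N\|\le3$. We use an
analogue of the cut--off by outer functions in Hardy spaces. By Lemma
\ref{cholesky} there is an upper triangular $F$, with upper triangular inverse
and positive diagonal, such that
\[
   F^*F=(I+\eps^{-2}NN^*)^{-1}.
\]
Then $\|F\|\le1$ and $\|FN\|\le\eps$. Moreover
\[
   F_{jj}^{-2}\le\|(F^{-1})^*e_j\|^2=1+\eps^{-2}\|N^*e_j\|^2\le1+\eps^2/m .
\]
Hence $E=I-F$ satisfies
\[
   \|E\|\le2,\qquad\|EN-N\|\le\eps,\qquad\|Ee_j\|^2\le2-2F_{jj}\le\eps^2/m .
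\]
Obtain $E_0,N_0$ from $E,N$ by deleting all entries whose two indices lie in
the same cell. Each deleted block has Hilbert--Schmidt norm at most $\eps$.
Thus $\|E-E_0\|\le\eps$, $\|N-N_0\|\le\eps$, and $\|E_0N_0-N\|\le7\eps$.

Apply Lemma \ref{select} to $E_0,N_0$ with $p=q$. The set $J$ has at most $2q$
points in each cell. So there is a partial isometry $V$ with $V^*V=P_J$ which
maps $\ell^2(J\cap c)$ into $\ell^2(S'\cap c)$ for each cell $c$. Extend
$E_0,N_0$ by zero and put
\[
   a=\rho^{-1/2}E_0V^*,\qquad b=\rho^{-1/2}VN_0 .
\]
Since $E_0$ and $N_0$ are strictly upper triangular with respect to the
cells, so are $a$ and $b$. We have $a=P_SaP_{S'}$ and $b=P_{S'}bP_S$, whence
$a^2=b^2=0$. Furthermore $\|a\|,\|b\|\le5$ and $\|ab-N\|\le8\eps=1/4$.

Consequently the segment from $A$ to $B=I+ab$ lies in $G_+$, and the inverses
along it have norm at most $4$. The operator $A'=I+ba$ is supported on $S'$
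and has the inverse $I-bB^{-1}a$, so $\|(A')^{\pm1}\|\le K_0$. Finally
\[
   (I-a)B(I+b)=I-a+b=(I+b)A'(I-a),
\]
and therefore we may take
\[
   A_t=(I-tb)(I-ta)\bigl((1-t)A+tB\bigr)(I+tb)(I+ta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{triangular}]
Suppose that $J\subset\II$ has infinitely many points in each string. Number
these points by $1,2,\dots$ in increasing order, separately in each string.
For $\nu\ge0$ let $S_\nu\subset J$ consist of the points whose number is an
odd multiple of $2^\nu$. These sets are pairwise disjoint.

\begin{assert}\label{as1}
If $A\in G_+$ is supported on $S_0$ and $\|A^{\pm1}\|\le K_0$, then $A$ can be
joined to $I$ in $G_+$.
\end{assert}

The number $\delta=K_0^{1/k}-K_0^{-1/k}$ is $O(1/k)$. Fix $k$ so large that
$m=4qk$ satisfies $m\delta^2\le\eps^4$; then also $K_0^{1/k}\le2$.

Put $A^{(0)}=A$. Suppose that $A^{(\nu)}\in G_+$ is supported on $S_\nu$ and
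that $\|(A^{(\nu)})^{\pm1}\|\le K_0$. Divide each string into cells containing
$2^{\nu+1}m$ points of $J$. Each cell contains $m$ points of $S_\nu$ and $2qk$
points of $S_{\nu+1}$. Split $S_{\nu+1}$ into disjoint sets
$S'_1,\dots,S'_k$ with $2q$ points in each cell. Write
$A^{(\nu)}=A_k\cdots A_1$ as in Lemma \ref{roots}, and apply Lemma
\ref{transfer} to $A_i$, $S_\nu$, $S_i'$. The product of the $k$ paths is a
path $A^{(\nu)}_t$ from $A^{(\nu)}$ to $A^{(\nu+1)}:=A_k'\cdots A_1'$. The
$A_i'$ have disjoint supports in $S_{\nu+1}$. Hence
$\|(A^{(\nu+1)})^{\pm1}\|\le K_0$, and the construction continues.

The path $A^{(\nu)}(A^{(\nu)}_t)^{-1}$ runs from $I$ to
$B_\nu=A^{(\nu)}(A^{(\nu+1)})^{-1}$ and is supported on $S_\nu\cup S_{\nu+1}$.
It is bounded, together with its inverse and its derivative, uniformly in
$\nu$. For even $\nu$ the supports are disjoint. So the direct sum of these
paths is norm continuous, and it joins $I$ to
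$B_{\rm ev}=\prod_{\nu\text{ even}}B_\nu$ in $G_+$. The same holds for
$B_{\rm odd}=\prod_{\nu\text{ odd}}B_\nu$. In $B_{\rm ev}B_{\rm odd}$ the two
factors cancel on $\ell^2(S_\nu)$ for each $\nu\ge1$. Thus
$B_{\rm ev}B_{\rm odd}=A$, which proves Assertion \ref{as1}.

\begin{assert}\label{as2}
Every element of $G_+$ is a product of operators each of which can be joined
to an operator as in Assertion \ref{as1}, for a suitable $J$.
\end{assert}

Now put $m=2^{14}q$ and choose $\delta>0$ with $m\delta^2\le\eps^4$. By Lemma
\ref{roots} it suffices to treat $A=I+N$ such that $\|A^{\pm1}\|\le5/4$ and
all rows and columns of $N$ have norm at most $\delta$. Divide each string
into cells of $m$ points and apply Lemma \ref{select} with $S=\II$, $E=N$,
and $p=8q$. The resulting set $J$ has at least $4q$ points in each cell, so
$S_0$ has at least $2q$. Put $A_0=I+(I-P_J)N(I-P_J)$. Then
\[
   \|A-A_0\|\le\|P_JN\|+\|NP_J\|\le10\cdot2^{-11/2}<1/4 .
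\]
Hence the segment from $A$ to $A_0$ lies in $G_+$, and $\|A_0^{\pm1}\|\le2$.
The rows of $A_0-I$ still have norm at most $\delta$. Lemma \ref{transfer}
with $S=\II\setminus J$ and $S'=S_0$ proves Assertion \ref{as2}, and the
Theorem follows.
\end{proof}

\begin{cor}\label{blocks}
Let $H=\bigoplus_{i\ge0}K_i$, with summands of arbitrary dimension. Let $R$ be
bounded and invertible, and let $R-I$ and $R^{-1}-I$ be strictly block upper
triangular. Then $R$ can be joined to $I$ by a norm continuous path $R_t$ of
invertible operators such that $R_t$ and $R_t^{-1}$ are block upper triangular.
\end{cor}

\begin{proof}
If only finitely many $K_i$ are non--zero, $R-I$ is nilpotent and we take the
segment. Otherwise we choose orthonormal bases of the $K_i$ and order their
union lexicographically. This gives a set $\II$ as above. We have $R\in G_+$,
and all elements of $\cT$ are block upper triangular.
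\end{proof}

\section{The components of the space of invertible operators}\label{sec-comp}

\subsection{Diagonal operators and congruence}\label{sec-diag}
Put
\[
   \Lambda=\sum_{n\ge0}2^n\,1_{[2^n,2^{n+1})}(I+|D|).
\]
Then $\cD(\Lambda)=W$. Choose an orthonormal basis $(e_j)_{j\in\N}$ of $H$
with $\Lambda e_j=2^{n_j}e_j$. We call $n_j$ the \emph{level} of $j$. Let
$\N_k=\{j\mid n_j<k\}$, and let $P_k$ be the projection onto the closed span
of $\{e_j\mid j\in\N_k\}$.

For $\sigma\in\Sigma:=\{\pm1\}^\N$ define $D_\sigma\in Y$ by
$D_\sigma e_j=\sigma_j2^{n_j}e_j$. Call a permutation $\gamma$ of $\N$
\emph{bounded} if $\sup_j|n_{\gamma j}-n_j|<\infty$. Let $\Gamma$ be the group
generated by the bounded \emph{involutions}. It acts on $\Sigma$ by composition.

Put $H_r=\cD(\Lambda^r)$ and fix $r\in\{1,2\}$; the value $r=2$ is needed only
for Corollary \ref{floer}. Let $\cA_r$ be the Banach $*$--algebra of bounded
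operators $A$ such that $A$ and $A^*$ map $H_r$ into itself, with the norm
\[
  \|A\|_{\cA_r}=\max\bigl(\|A\|,\|\Lambda^rA\Lambda^{-r}\|,
  \|\Lambda^rA^*\Lambda^{-r}\|\bigr).
\]
By interpolation $\cA_2$ embeds continuously in $\cA_1$. Let $\cG_r$ be the
group of invertible elements of $\cA_r$ and $\cG_r^0$ its identity component.
For $T\in Y$ and $A\in\cG_r$ the operator $A^*TA:W\to H$ is symmetric and
bijective, so it lies in $Y$. It depends continuously on $A$. We write
$T\sim_rT'$ if $T'=A^*TA$ for some $A\in\cG_r^0$.

\begin{theorem}\label{components}
The map $\sigma\mapsto D_\sigma$ induces a bijection
$\Sigma/\Gamma\to\pi_0(Y)$. Two operators $T,T'\in Y$ lie in the same path
component if and only if $T\sim_1T'$.
\end{theorem}

A \emph{block partition} is a partition $(B_i)_{i\ge0}$ of $\N$, with empty
parts allowed, such that $\sup_i\sup_{j\in B_i}|n_j-\kappa i|<\infty$ for some
$\kappa>0$. A permutation which preserves each $B_i$ lies in $\Gamma$, because
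on each of its cycles it is a product of two involutions.

Let $Q_i$ be the projection belonging to $B_i$ and
$\Lambda_1=\sum2^{\kappa i}Q_i$. We may use $\Lambda_1$ instead of $\Lambda$ in
the definition of $\cA_r$. If $R$ is bounded and block upper triangular, the
$d$--th block diagonal of $\Lambda_1^rR\Lambda_1^{-r}$ has norm at most
$2^{-r\kappa d}\|R\|$. Hence
\begin{equation}\label{upper}
   \|\Lambda_1^rR\Lambda_1^{-r}\|\le(1-2^{-r\kappa})^{-1}\|R\| .
\end{equation}
In particular the bounded block diagonal operators embed continuously in
$\cA_r$, and the positive invertible ones lie in $\cG_r^0$. Put
\begin{equation}\label{wiener}
   \|A\|_w=\sum_{d\in\Z}\sup_i\|Q_iAQ_{i+d}\| ,
\end{equation}
where $Q_i=0$ for $i<0$.

\begin{lemma}\label{moves}
Fix a block partition.
\begin{enumerate}
\item For each block diagonal orthogonal projection $E$ there is a block
diagonal unitary $V\in\cG_r^0$ such that $V^*EV$ is diagonal in the basis $(e_j)$.
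\item If $A\in\cG_r$ and $\|A-I\|_w\le1/4$, then $A\in\cG_r^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In each block choose a unitary $V_i$ which diagonalizes $E$. Over $\C$ we
have $V_i=e^{Z_i}$ with $Z_i$ skew--adjoint and $\|Z_i\|\le\pi$. Over $\R$ the
same holds unless $\ker(V_i+I)$ has odd finite dimension. In that case
$V_i=e^{Z_i}(I-2vv^*)$ for a unit vector $v$. We then multiply $V_i$ on the
right by $I-2e_je_j^*$ for some $j\in B_i$. This does not change $V_i^*EV_i$,
and the product of the two reflections is a plane rotation. So we may assume
that $V=\bigoplus V_i$ is a product of two exponentials of bounded block
diagonal operators.

(2) Write $A=LR$ as in Lemma \ref{LU}. By \eqref{upper} the operators
$R^{\pm1}$ and $(L^*)^{\pm1}$ preserve $H_r$. Since $L=AR^{-1}$ and
$R^*=A^*(L^*)^{-1}$, so do $L^{\pm1}$ and $(R^*)^{\pm1}$. Thus $L,R\in\cG_r$.

It follows that $\widetilde R=(\Lambda_1^rR^*\Lambda_1^{-r})^*$ is bounded and
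invertible, and it satisfies the assumptions of Corollary \ref{blocks}. Let
$\widetilde R_t$ be the resulting path and put
$R_t=\Lambda_1^r\widetilde R_t\Lambda_1^{-r}$. By \eqref{upper}, applied twice,
$R_t$ is norm continuous on $H$ and on $H_r$. Also
$\Lambda_1^rR_t^*\Lambda_1^{-r}=\widetilde R_t^*$ is norm continuous. The same
holds for the inverses. Hence $R_t$ joins $R$ to $I$ in $\cG_r$.

The block diagonal part $L_0$ of $L$ satisfies $\|L_0-I\|\le1/3$, so
$L_0\in\cG_r^0$. The argument for $R$ applies to $(LL_0^{-1})^*$. Therefore
$L\in\cG_r^0$ as well.
\end{proof}

For $l\in\N$ put $k_i=(2i+1)l$, $i\ge0$. The \emph{windows}
$\N_{k_i+l}\setminus\N_{k_i-l}$ form a block partition. We shall cut operators
inside the windows, as is done for quantum walks in one dimension (cf.\
\cite{GNVW}).

\begin{prop}\label{diagonalize}
Let $T\in Y$ and $\cD(T^r)=H_r$. Then $T\sim_rD_\sigma$ for some
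$\sigma\in\Sigma$. Moreover $D_\sigma\sim_rD_{\sigma\circ\gamma}$ for all
$\sigma\in\Sigma$ and $\gamma\in\Gamma$.
\end{prop}

\begin{proof}
Put $F_i=1_{(0,2^{k_i})}(|T|)$. The operators $\Lambda|T|^{-1}$ and
$|T|\Lambda^{-1}$ are bounded, say by $C$. Hence for all $s\ge0$
\begin{equation}\label{decay}
   \|(I-P_{k_i+s})F_i\|\le C2^{-s},\qquad\|(I-F_i)P_{k_i-s}\|\le C2^{-s}.
\end{equation}
For large $l$, Lemma \ref{cut} gives projections $F_i'$ with
\[
   P_{k_i-l}\le F_i'\le P_{k_i+l},\qquad\|F_i-F_i'\|\le8C2^{-l}.
\]
By Lemma \ref{moves}~(1) a unitary $V\in\cG_r^0$ which preserves the windows
makes all $F_i'$ diagonal. We replace $T$ by $V^*TV$. This does not affect
\eqref{decay} when $s$ is an odd multiple of $l$.

Put $F_{-1}=F'_{-1}=0$, $\Delta_i=F_i-F_{i-1}$, and $Q_i=F_i'-F'_{i-1}$. The
$Q_i$ belong to a block partition with $\kappa=2l$. We have
$\|Q_i-\Delta_i\|\le16C2^{-l}$. For $d=|i-i'|$ we have
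\[
   \|Q_i\Delta_{i'}\|\le
   \begin{cases}8C2^{-l},&d=1,\\ C2^{-(2d-3)l},&d\ge2,\end{cases}
\]
where the second line is \eqref{decay} with $s=(2d-3)l$. Thus the strongly
convergent sum $A=\sum\Delta_iQ_i$ satisfies $\|A-I\|_w\le1/4$ if $l$ is large.
In particular $A$ is invertible, and $AQ_i=\Delta_iA$. Each of the conditions
\[
  \sum_i 4^{r\kappa i}\|Q_ix\|^2<\infty,\qquad
  \sum_i 4^{r\kappa i}\|\Delta_ix\|^2<\infty
\]
is equivalent to $x\in H_r$. So $A^{\pm1}$ and $(A^*)^{\pm1}$ preserve $H_r$,
and $A\in\cG_r^0$ by Lemma \ref{moves}~(2).

Now $A^*TA=\Lambda_1S$, where $S$ is bounded, invertible, self--adjoint, and
block diagonal. Congruence by $|S|^{-1/2}$ turns this into $\Lambda_1\sgn S$.
By Lemma \ref{moves}~(1) we can make $\sgn S$ diagonal. Congruence by
$(\Lambda\Lambda_1^{-1})^{1/2}$ then gives an operator $D_\sigma$.

For the last claim let $\gamma$ be a bounded involution. Define $Z\in\cA_r$ by
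$Ze_j=\sgn(\gamma j-j)\,e_{\gamma j}$. The unitary $e^{\pi Z/2}\in\cG_r^0$ maps
$e_j$ to $\pm e_{\gamma j}$. It transforms $D_\sigma$ into the diagonal
operator with entries $\sigma_{\gamma j}2^{n_{\gamma j}}$. A bounded positive
invertible diagonal operator transforms the latter into $D_{\sigma\circ\gamma}$.
\end{proof}

\begin{lemma}\label{lift}
Let $T_t$, $0\le t\le1$, be a path in $Y$ and $E_t=1_{(0,\infty)}(T_t)$. There
is a continuous path of unitaries $U_t\in\cG_1$ with $U_0=I$ and
$E_t=U_tE_0U_t^*$.
\end{lemma}

\begin{proof}
A $d_W$--continuous path is Riesz continuous, and therefore $E_t$ is norm
continuous \cite[Prop.~2.2 and Lemma~3.3]{Les}; over $\R$ we complexify. Since
$\Lambda E_t\Lambda^{-1}=(\Lambda T_t^{-1})E_t(T_t\Lambda^{-1})$, the path $E_t$
is continuous in $\cA_1$. For $t$ near $s$ the element
$Z=E_tE_s+(I-E_t)(I-E_s)$ is near $I$ in $\cA_1$. The unitary $Z(Z^*Z)^{-1/2}$,
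defined by the binomial series, conjugates $E_s$ into $E_t$. We compose these
unitaries along a subdivision of $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{components}]
In view of Proposition \ref{diagonalize} it remains to show the following: if
a path $T_t$ in $Y$ joins $D_\sigma$ to $D_{\sigma'}$, then $\sigma$ and
$\sigma'$ lie in one $\Gamma$--orbit.

Take $E_t,U_t$ from Lemma \ref{lift} and choose $l$ with
$2^{-l}\sup_t\|U_t\|_{\cA_1}<1/16$. The projections $F_i(t)=U_tP_{k_i}U_t^*$
satisfy
\[
  \|(I-P_{k_i+l})F_i(t)\|<1/16,\qquad\|(I-F_i(t))P_{k_i-l}\|<1/16 .
\]
Lemma \ref{cut} gives projections $F_i'(t)$ between $P_{k_i-l}$ and
$P_{k_i+l}$, continuous in $t$, with $\|F_i(t)-F_i'(t)\|<1/2$ and
$F_i'(0)=P_{k_i}$. The projection $E_1$ commutes with $F_i(1)$ and with all
$P_k$, hence with $F_i'(1)$.

In the $i$--th window choose a diagonal projection $F_i''$ whose four joint
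eigenspaces with $E_1$ have the same dimensions as those of $F_i'(1)$. By
continuity in $t$, its rank and corank in the window are those of $P_{k_i}$.
Hence there is a permutation $\alpha$ which preserves the windows and carries
$P_{k_i}$ to $F_i''$ in the $i$--th window, for every $i$.

Put $B_i=\N_{k_i}\setminus\N_{k_{i-1}}$, where all objects with $i=-1$ are
empty or zero. We have
\[
\begin{split}
  |\{j\in B_i\mid\sigma_j=1\}|
   &=\operatorname{rank}\bigl(F_i(1)-F_{i-1}(1)\bigr)E_1\\
   &=\operatorname{rank}\bigl(F'_i(1)-F'_{i-1}(1)\bigr)E_1
    =|\{j\in B_i\mid\sigma'_{\alpha j}=1\}| .
\end{split}
\]
The first equality is conjugation by $U_1$. The second holds because the two
projections have distance less than one. The same computation applies to the
sign $-1$ and $I-E_1$. So $\sigma=\sigma'\circ\alpha\circ\beta$ with a
permutation $\beta$ which preserves each $B_i$. Both $\alpha$ and $\beta$ lie
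in $\Gamma$.
\end{proof}

\subsection{Operators with compact resolvent}
In this subsection $D$ has compact resolvent. We list the eigenvalues
$\lambda_j(T)$ of $T\in Y$ in increasing order, with multiplicity, so that
$\lambda_j(T)>0$ exactly for $j>0$. The index $j$ runs through an interval of
$\Z$. We say that $T$ and $T'$ have \emph{the same growth} if their index sets
agree and $\lambda_j(T)/\lambda_j(T')$ is bounded and bounded away from zero.

\begin{cor}\label{growth}
Two operators $T,T'\in Y$ lie in the same path component of $Y$ if and only if
they have the same growth.
\end{cor}

\begin{proof}
Suppose that they are joined by a path. The unitary $U_1$ of Lemma \ref{lift}
maps $W\cap\im E_0$ onto $W\cap\im E_1$, and $\|T'U_1x\|$ is comparable to
$\|Tx\|$. The min--max principle for $\|Tx\|/\|x\|$ shows that the positive
eigenvalues are comparable. The negative ones are treated in the same way.

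For the converse we may now assume that $T=D_\sigma$ and $T'=D_{\sigma'}$.
Matching the eigenvalues gives a permutation $\gamma$ with
$\sigma=\sigma'\circ\gamma$ and $|n_{\gamma j}-n_j|\le l$ for some $l\in\N$. The
set $\gamma(\N_{k_i})$ lies between the finite sets $\N_{k_i-l}$ and
$\N_{k_i+l}$, and it has the cardinality of $\N_{k_i}$. So there is a
permutation $\alpha$ which preserves the windows and satisfies
$\alpha(\N_{k_i})=\gamma(\N_{k_i})$ for all $i$. Then $\alpha^{-1}\gamma$
preserves each $\N_{k_i}\setminus\N_{k_{i-1}}$, and hence $\gamma\in\Gamma$.
\end{proof}

In \cite{FW} the scalars are real, and a \emph{weak Hessian} is an operator
$T\in X$ which restricts to a Fredholm operator $H_2\to H_1$ of index zero.
Weak Hessians are topologized by the norms of $H_1\to H$ and $H_2\to H_1$
together. The space $\mathcal F^{\mathfrak{ab}}$ consists of the weak Hessians
all of whose invertible translates $T-\lambda$, $\lambda\in\R$, have prescribed
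shift invariant growth types $\mathfrak a$ and $\mathfrak b$ of the negative and
the positive eigenvalues. Corollary \ref{growth} shows that the condition on
$H_2$ is not needed for the invariance of the growth types. The other question
of \cite{FW} has a positive answer:

\begin{cor}\label{floer}
Two invertible weak Hessians with the same growth can be joined by a path of
invertible weak Hessians. Every non--empty space $\mathcal F^{\mathfrak{ab}}$ is
path connected.
\end{cor}

\begin{proof}
An invertible weak Hessian maps $H_2$ onto $H_1$, so $\cD(T^2)=H_2$. By
Proposition \ref{diagonalize}, $T\sim_2D_\sigma$ and $T'\sim_2D_{\sigma'}$.
Corollary \ref{growth} and Theorem \ref{components} show that $\sigma,\sigma'$
lie in one $\Gamma$--orbit. Hence $T\sim_2T'$. The group $\cG_2$ acts
continuously on the invertible weak Hessians, which gives the path. The growth
is constant along it by Corollary \ref{growth}. Finally, each element of
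$\mathcal F^{\mathfrak{ab}}$ is joined to an invertible one by its translates.
\end{proof}

\section{Uniqueness of the spectral flow}\label{sec-unique}

\subsection{The set--up}
Now $D$ is arbitrary again. Let $\Omega(X,Y)$ be the set of continuous paths
$[0,1]\to X$ with endpoints in $Y$. Homotopies of such paths are required to
keep the endpoints in $Y$. An \emph{invariant} is a map
$\mu:\Omega(X,Y)\to\Z$ which satisfies
\begin{enumerate}
\item \emph{Concatenation:} $\mu(f*g)=\mu(f)+\mu(g)$ whenever $f(1)=g(0)$,
\item \emph{Homotopy:} $\mu$ takes the same value on homotopic paths.
\end{enumerate}
Invariants on a path component $\cZ$ of $X$ are defined in the same way. An
invariant vanishes on paths in $Y$ \cite[Lemma~5.3]{Les}, and it changes sign
when a path is reversed. The spectral flow is an invariant; see \cite{BLP} and
\cite[Prop.~2.2]{Les}.

For $T\in Y$ and $v\in H$, the operator $T+tvv^*$ is invertible unless
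$1+t\scalar{T^{-1}v}{v}=0$. We call the path $T+tvv^*$, $0\le t\le1$,
\emph{elementary} if $\scalar{T^{-1}v}{v}<-1$. For example, if $\sigma_j=-1$
and $\sigma'$ is obtained by changing $\sigma_j$ to $+1$, then the segment
$f_{\sigma,j}$ from $D_\sigma$ to $D_{\sigma'}$ is elementary, and
$\SF(f_{\sigma,j})=1$.

\begin{lemma}\label{generate}
\begin{enumerate}
\item Elementary paths which start in the same component of $Y$ are homotopic.
\item Every $f\in\Omega(X,Y)$ is homotopic to a concatenation of paths in $Y$,
elementary paths, and reversed elementary paths.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Congruence by $A\in\cG_1$ takes the elementary path of $(T,v)$ to that of
$(A^*TA,A^*v)$. By Theorem \ref{components} we may therefore assume that both
paths start at the same $T$. Let $v,v'$ be their vectors. Shrinking the
components in the positive spectral subspace of $T$ keeps the paths
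elementary, so we may assume that $v,v'$ lie in the negative one. Replacing
$v'$ by $-v'$ does not change its path, so we may assume that
$\operatorname{Re}\scalar{T^{-1}v}{v'}\le0$. Then the vectors
$v\cos\theta+v'\sin\theta$, $0\le\theta\le\pi/2$, give a homotopy of
elementary paths.

(2) If $Q$ is the projection onto $\ker f(t_0)$, then $f(t)+Q\in Y$ for $t$
near $t_0$. Subdivide $[0,1]$ into intervals $[a,b]$ on each of which one such
$Q$ works. Finite rank perturbations stay in $X$. Hence $f|_{[a,b]}$ is
homotopic with fixed endpoints to the following path: go from $f(a)$ to
$f(a)+Q$ by adding rank one projections one at a time, follow $f+Q$, and
return to $f(b)$ by subtracting them one at a time.

We obtain a path $g$ made of finitely many paths in $Y$ and finitely many
segments $T+tvv^*$ or their reverses. As in \cite[proof of Thm.~5.9]{Les} we
now translate. For small $s>0$ the path $g+sI$ is homotopic to $g$, the pieces
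in $Y$ remain in $Y$, and the endpoints of all segments are invertible,
because $0$ is at most an isolated point of their spectra. A segment
$T+tvv^*$ with invertible endpoints lies in $Y$ or is elementary.
\end{proof}

We identify $\pi_0(Y)$ with $\Sigma/\Gamma$. Let $x_+$ and $x_-$ be the classes
of the constant sequences $+1$ and $-1$. For $x\ne x_+$ let $\tau x$ be the
component in which the elementary paths starting in $x$ end. This description
does not refer to $D$ or to the basis. In terms of sign sequences, $\tau$
changes any one entry $-1$ to $+1$. As $\Gamma$ contains all transpositions,
changing any one entry $+1$ to $-1$ is also well defined on classes. Thus
$\tau$ is a bijection from $\pi_0(Y)\setminus\{x_+\}$ onto
$\pi_0(Y)\setminus\{x_-\}$. Every component of $X$ meets $Y$. By Lemma
\ref{generate}~(2), the components of $Y$ contained in a given component of
$X$ form exactly one orbit of $\tau$.

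\subsection{The orbits}

\begin{prop}\label{orbits}
Let $T\in Y$ lie in the component $x$. If $T$ is recurrent, then $\tau x=x$.
Otherwise there is no $n\ge1$ with $\tau^nx=x$.
\end{prop}

\begin{proof}
We may carry out the construction of subsection \ref{sec-diag} with $D=T$, and
choose each $e_j$ in the positive or in the negative spectral subspace of $T$.
Let $\sigma_j$ be the corresponding sign. Then $D_\sigma$ is a function of
$T$, and the segment from $T$ to $D_\sigma$ lies in $Y$. The two conditions of
Definition \ref{def-rec} become:
\begin{enumerate}
\item[(a)] each sign occurs infinitely often on some level;
\item[(b)] there is $\kappa\in\N$ such that both signs occur in every interval
of $\kappa$ consecutive levels.
\end{enumerate}

Suppose that one of them holds, and put $\kappa=0$ in case (a). We can choose
distinct indices $j(i)$, $i\in\Z$, such that $n_{j(i)}-\kappa|i|$ is bounded
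and $\sigma_{j(i)}=+1$ exactly for $i>0$. The maps $j(i)\mapsto j(-i)$ and
$j(i)\mapsto j(1-i)$, extended by the identity, are bounded involutions. So the
shift $\gamma:j(i)\mapsto j(i+1)$ lies in $\Gamma$. The sequence
$\sigma\circ\gamma$ arises from $\sigma$ by changing the entry at $j(0)$ from
$-1$ to $+1$. Hence $\tau x=x$.

Suppose that both conditions fail. Then there are signs $s,s'$, possibly
equal, and levels $m_i\to\infty$ with the following properties:
\begin{enumerate}
\item[(i)] $s$ occurs only finitely often on each level;
\item[(ii)] for each $l$ and all large $i$, the sign $s'$ does not occur on the
levels in $[m_i-l,m_i+l]$.
\end{enumerate}
Both properties of $\sigma$ are preserved by bounded involutions and by
changes of finitely many entries. For any sequence $\sigma$ with these
properties consider the finite numbers
\[
   c_i(\sigma)=|\{j\in\N_{m_i}\mid\sigma_j=s\}| .
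\]
Let $\gamma$ be a bounded involution. If it exchanges a point of $\N_{m_i}$ with
a point outside, then the levels of both points are at bounded distance from
$m_i$. For large $i$ both points carry the sign $-s'$, by (ii). Hence
$c_i(\sigma\circ\gamma)=c_i(\sigma)$ for all large $i$. The same follows for
every $\gamma\in\Gamma$. On the other hand, changing $n$ entries from $-1$ to
$+1$ changes $c_i$ by $sn$ for all large $i$. Thus $\tau^nx\ne x$.
\end{proof}

\subsection{The uniqueness theorem}

\begin{theorem}\label{main}
Let $W$ be the domain of an arbitrary self--adjoint operator in $H$.
\begin{enumerate}
\item For each function $w:(\Sigma/\Gamma)\setminus\{x_+\}\to\Z$ there is
exactly one invariant $\mu$ on $X$ with the \emph{Normalization}
\[
    \mu(f_{\sigma,j})=w([\sigma])\qquad\text{whenever }\sigma_j=-1 .
\]
Every invariant arises in this way, and $\mu=\SF$ if and only if $w\equiv1$.
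\end{enumerate}
Let $\cZ$ be a path component of $X$. Then either all or none of its elements
are recurrent.
\begin{enumerate}
\setcounter{enumi}{1}
\item In the recurrent case $\cZ\cap Y$ is path connected, $\cZ$ contains a
loop with spectral flow one, and the invariants on $\cZ$ are the integer
multiples of $\SF$. In particular, an invariant which takes the value one on
a single path with spectral flow one equals $\SF$ on $\cZ$.
\item In the other case there is a bijection $h$ from $\pi_0(\cZ\cap Y)$ onto
an infinite interval of $\Z$ such that
\[
   \SF(f)=h(f(1))-h(f(0)).
\]
The invariants on $\cZ$ are exactly the maps
\[
   f\longmapsto\varphi\bigl(h(f(1))\bigr)-\varphi\bigl(h(f(0))\bigr),
   \qquad\varphi:\Z\to\Z\text{ arbitrary}.
\]
In particular, all loops in $\cZ$ have spectral flow zero, and no finite
number of normalizations characterizes $\SF$ on $\cZ$.
\end{enumerate}
\end{theorem}

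\begin{proof}
Let $\mu$ be an invariant. By Lemma \ref{generate}~(1) it has a constant value
$w(x)$ on the elementary paths starting in $x$. By Lemma \ref{generate}~(2)
the function $w$ determines $\mu$. For the spectral flow, $w\equiv1$. The same
applies to invariants on $\cZ$.

Since $\tau$ is injective, Proposition \ref{orbits} leaves two possibilities
for the orbit $\pi_0(\cZ\cap Y)$. Either it is a single fixed point and all
elements of $\cZ\cap Y$ are recurrent, or it has no periodic point and none of
them is recurrent. For $T\in\cZ$ and small $s>0$ we have $T+sI\in\cZ\cap Y$,
and $T+sI$ is recurrent if and only if $T$ is. This proves the alternative.

In the first case $w$ has just one value $w_0$ on $\cZ$, and so
$\mu=w_0\SF$ there. An elementary path can be closed up inside $\cZ\cap Y$,
which gives a loop with spectral flow one. This proves (2).

In the second case fix $x_0$ in the orbit and put $h(\tau^nx_0)=n$ whenever
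$\tau^nx_0$ is defined, $n\in\Z$. The range of $h$ is an interval. It is
infinite because a sign sequence has infinitely many entries of at least one
sign. For every $\varphi$ the formula in (3) defines an invariant, and its
function $w$ is
\[
   w(x)=\varphi(h(x)+1)-\varphi(h(x)).
\]
Every function $w$ on the orbit is of this form, and $\varphi(n)=n$ gives
$w\equiv1$. Finitely many paths involve only finitely many values of
$\varphi$. This proves (3).

Thus every $w$ is realized on each component of $X$. Since each path lies in
one component, (1) follows.
\end{proof}

Finally we return to the question of Lesch. Recall that $T\in X_*$ means that
both spectral projections $1_{(0,\infty)}(\pm T)$ have infinite rank.

\begin{cor}\label{continuum}
If $W\ne H$, then $X_*$ has continuum many path components, and continuum many
of them are not recurrent. In particular, no countable family of
normalizations characterizes the spectral flow on $X_*$.
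\end{cor}

\begin{proof}
The components of $X$ are the classes of sign sequences modulo $\Gamma$ and
changes of finitely many entries. Those in which both signs occur infinitely
often make up $X_*$. So there are at most continuum many.

Since $W\ne H$, the levels are unbounded. Choose an infinite set
$M_0\subset\N$ with infinite complement whose elements have distinct levels,
such that the gaps between consecutive ones tend to infinity. For an infinite
$M\subset M_0$ let $\sigma^M$ be $-1$ exactly on $M$. Then $D_{\sigma^M}\in X_*$
is not recurrent. Suppose that $\sigma^M$ and $\sigma^{M'}$ define the same
component of $X$. Then all but finitely many elements of each of the two sets
have their level within a fixed distance of a level of the other set. Hence
$M$ and $M'$ differ by a finite set. This yields continuum many components. A
countable family of paths misses one of them, and there $w$ can be chosen freely.
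\end{proof}

\begin{remark}
(1) If the positive and the negative eigenvalues of $T$ both obey a Weyl law,
as for a Dirac operator on a closed manifold, then $T$ is recurrent. So is an
operator with eigenvalues $\pm2^j$. An operator with eigenvalues $\pm j!$ is
not. Hence restricting to a connected component of $X_*$ does not in general
rescue the uniqueness theorem with one normalization.

(2) The compactness in Corollary \ref{growth} matters. The operator
\[
   T=I\oplus\operatorname{diag}(-2^j)\quad\text{on }\ell^2(\N)\oplus\ell^2(\N)
\]
is not recurrent. Changing the sign of its eigenvalue $-2$ therefore leads to
another component of $Y$. Nevertheless the two sign sequences differ by a
bounded permutation. This is why $\Gamma$ has to be generated by involutions.
\end{remark}

\appendix
\section{Some facts about operators}

The first lemma is the only place where the Kadison--Singer theorem enters.
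The other three are standard, and we include their short proofs.

\begin{lemma}\label{sampling}
Let $(u_j)_{j\in S}$ be a countable family in a Hilbert space with
$\|u_j\|^2\le\alpha$ and $\sum u_ju_j^*\le\beta I$. For $0<\rho\le1$ there is
$J\subset S$ with
\[
  \Bigl\|\rho^{-1}\sum_{j\in J}u_ju_j^*-\sum_{j\in S}u_ju_j^*\Bigr\|
  \le4\sqrt{\alpha\beta/\rho}.
\]
\end{lemma}

\begin{proof}
The main theorem of \cite{KLS} states the following. Let $\xi_1,\dots,\xi_n$ be
independent real random variables with finite support, let
$u_1,\dots,u_n\in\C^m$, and put
$s^2=\|\sum\operatorname{Var}(\xi_j)(u_ju_j^*)^2\|$. Then there is an outcome
for which $\|\sum(\xi_j-\mathbb E\xi_j)u_ju_j^*\|\le4s$.

For finite $S$ we take $\xi_j\in\{0,1\}$ with mean $\rho$, so that
$s^2\le\rho\alpha\beta$. For infinite $S$ we exhaust $S$ by finite sets and
pass to a subsequence along which the characteristic functions of the
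selected sets converge pointwise. The inequality for the quadratic forms
passes to the limit, because $\sum_j|\scalar{x}{u_j}|^2<\infty$ for each $x$.
\end{proof}

\begin{lemma}[cf.\ Arveson \cite{Arv}]\label{cholesky}
Let $S$ be a countable well--ordered set and let $B$ be a bounded, positive,
invertible operator on $\ell^2(S)$. Then $B=R^*R$, where $R$ and $R^{-1}$ are
bounded and upper triangular with positive diagonal.
\end{lemma}

\begin{proof}
Let $M_j=B^{1/2}\ell^2(\{i\mid i<j\})$, and let $f_j$ be the normalized
component of $B^{1/2}e_j$ orthogonal to this closed subspace. By transfinite
induction $(f_i)_{i<j}$ is an orthonormal basis of $M_j$, and $(f_j)_{j\in S}$
is one of $\ell^2(S)$. Define a unitary by $Uf_j=e_j$. Then $R=UB^{1/2}$ maps
each $\ell^2(\{i\mid i\le j\})$ onto itself, and
$R_{jj}=\scalar{B^{1/2}e_j}{f_j}>0$.
\end{proof}

\begin{lemma}[cf.\ \cite{CG}]\label{LU}
Let $\|A-I\|_w\le1/4$ in the norm \eqref{wiener}. Then $A=LR$ with bounded
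invertible operators $L,R$ such that $L^{\pm1}$ are block lower triangular,
$\|L-I\|\le1/3$, and $R^{\pm1}-I$ are strictly block upper triangular.
\end{lemma}

\begin{proof}
The operators with $\|\cdot\|_w<\infty$ form a Banach algebra, and
$\|\cdot\|\le\|\cdot\|_w$. The projection $p$ onto the strictly upper
triangular part is contractive on this algebra, and so is $1-p$. Put $Z=I-A$.
The equation $B=I+p(ZB)$ has a solution with $\|B\|_w\le4/3$. Then
$\|B-I\|_w\le1/3$. The operator $L:=AB=I-(1-p)(ZB)$ is lower triangular and
$\|L-I\|_w\le1/3$. Invert $L$ and $B$ by the Neumann series and put $R=B^{-1}$.
\end{proof}

\begin{lemma}\label{cut}
Let $F$ and $P_-\le P_+$ be orthogonal projections with
$\|(I-F)P_-\|\le\eta$ and $\|(I-P_+)F\|\le\eta$, where $\eta<1/8$. Put
$Q=P_+-P_-$. Then
\[
   F'=1_{(1/2,\infty)}(P_-+QFQ)
\]
satisfies $P_-\le F'\le P_+$ and $\|F-F'\|\le8\eta$, and it depends
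continuously on $F$.
\end{lemma}

\begin{proof}
For $G=P_-+QFQ$ we have
\[
   F-G=(F-I)P_-+F(I-P_+)+P_-(F-I)Q+(I-P_+)FQ ,
\]
so $\|F-G\|\le4\eta$. Hence $\spec G$ lies within $4\eta<1/2$ of $\{0,1\}$. This
gives $\|F'-G\|\le4\eta$ and the continuity. Finally $G$ is the identity on
$\im P_-$ and zero on $\ker P_+$.
\end{proof}

\end{document}
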